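\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Ex}[2]{\mathbb E_{#1}\left[#2\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\allowdisplaybreaks

\begin{document}
\title{Variable-Length Feedback Codes over Finite-Input Memoryless Channels: The Minimum Decoding Time to Within a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to within an additive constant, the minimum expected decoding time $N^*(M,\epsilon)$ of variable-length feedback (VLF) codes with $M$ messages and error probability $\epsilon$. The result covers every memoryless channel with finitely many inputs and positive capacity $C$. The output alphabet is arbitrary, no symmetry or moment condition is imposed, and the constant depends on neither $M$ nor $\epsilon$. For discrete memoryless channels (DMCs) and for finite constellations in Gaussian noise, it reads
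\[
N^*(M,\epsilon)=(1-\epsilon)\left(\frac{\log M}{C}+\frac{\log\max\{\log M,1/\epsilon\}}{C_1}\right)+O(1),
\]
where $C_1$ is the largest divergence between two conditional output distributions. At fixed $\epsilon$ and expected decoding time $N$, the optimal $\log M$ is therefore $\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N+O(1)$. The best earlier converse has an $o(\log N)$ remainder, and the best earlier achievability bound for general DMCs loses a multiple of $\log\log N$. Our achievability bound is non-asymptotic and extends a recent bound of Yavas from binary-input symmetric channels to asymmetric and non-binary channels with unbounded log-likelihood ratios. In the symmetric case, it removes the recovery term of that bound.
\end{abstract}

\section{Introduction}
Although the capacity of a memoryless channel is the same with and without feedback \cite{shannon}, feedback allows the receiver to decide when it has seen enough, and this greatly reduces the delay needed to operate near capacity. Burnashev \cite{burnashev} shows that over a discrete memoryless channel (DMC) with capacity $C$, variable-length feedback (VLF) codes of rate $R$ have the optimal error exponent $C_1(1-R/C)$, where
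\begin{align}
C_1\triangleq\max_{a,b\in\mc X}D(P_{Y|X=a}\|P_{Y|X=b}). \label{eq:C1}
\end{align}
The two constants belong to two tasks. A message is communicated at $C$ nats per channel use, and a tentative decision is confirmed at $C_1$ nats per channel use. The scheme of Yamamoto and Itoh \cite{yamamoto} and the converse of Berlin \emph{et al.} \cite{berlin} both follow this division.

Let $M^*(N,\epsilon)$ be the largest number of messages that can be sent with expected decoding time $N$ and error probability $\epsilon$. For fixed $\epsilon$, Polyanskiy \emph{et al.} \cite{ppv} prove
\begin{align}
\frac{NC}{1-\epsilon}-\log N+O(1)\le\log M^*(N,\epsilon)\le\frac{NC}{1-\epsilon}+O(1).
\end{align}
Yavas and Tan \cite{yavastan} replace $-\log N$ by $-\frac{C}{C_1}\log N-\log\log N$. Sharper achievability bounds for special channels come from posterior matching \cite{horstein,shayevitz}, in the form of the small-enough-difference (SED) rule of Naghshvar \emph{et al.} \cite{naghshvar}. Yang \emph{et al.} \cite{yang} and Antonini \emph{et al.} \cite{antonini} refine its analysis for channels with binary inputs and outputs. Yavas \cite{yavasPM} treats binary-input memoryless symmetric (BMS) channels whose log-likelihood ratio (LLR) may be unbounded. Under a moment condition, his non-asymptotic bound implies
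\begin{align}
\log M^*(N,\epsilon)\ge\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N+O(1). \label{eq:yavasPM}
\end{align}
His proof rests on a cancellation due to symmetry, and he leaves open the case of asymmetric channels with unbounded LLR \cite[Sec.~VIII]{yavasPM}.

In subsequent work, Yavas \cite{yavasConv} shows that the coefficient of $\log N$ in \eqref{eq:yavasPM} is optimal for DMCs. For every DMC with $C>0$ and $C_1<\infty$, and with $A_N\triangleq\max\{\log N,\log\frac1\epsilon\}$, he proves
\begin{align}
-\Big(1-\frac{C}{C_1}\Big)\log A_N-O(1)\le\log M^*(N,\epsilon)-\frac{NC}{1-\epsilon}+\frac{C}{C_1}A_N\le o(A_N), \label{eq:yavasConv}
\end{align}
provided that $\epsilon$ stays away from $1$ and $\frac1N\log\frac1\epsilon$ stays below and away from $C_1$. To our knowledge, these are the best bounds available for general DMCs. We show that the middle expression in \eqref{eq:yavasConv} is bounded, and we find its counterpart for every channel with finitely many inputs.

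\subsection{Main Contributions}
\begin{enumerate}
\item \emph{The fundamental limit to within a constant.} Theorem~\ref{thm:main} determines the minimum expected decoding time up to a constant that depends only on the channel. It holds for all $M\ge2$ and all $\epsilon\in(0,1)$. Its converse part covers continuous outputs, unbounded LLRs, and $C_1=\infty$.

\item \emph{A non-asymptotic achievability bound without symmetry.} Theorem~\ref{thm:ach}(i) extends the bound of \cite[Th.~1]{yavasPM}, with different constants, to all finite-input channels. For BMS channels, Theorem~\ref{thm:ach}(ii) is strictly stronger than \cite[Th.~1]{yavasPM} for every $M\ge5$.

\item \emph{The role of the LLR tails.} Corollary~\ref{cor:asym} gives equality in \eqref{eq:yavasPM} for every DMC with $C>0$ and for the binary-input additive white Gaussian noise (BI-AWGN) channel. For a BMS channel with $C_1<\infty$, \eqref{eq:yavasPM} holds if and only if the LLR has a finite second moment. When $C_1=\infty$, the second-order term can have order $(\log N)^\alpha$ for any $\alpha\in[0,1)$.
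\end{enumerate}
Table~\ref{tab:comp} places these results next to the earlier ones.

\begin{table}[t]
\centering
\caption{Bounds on $\log M^*(N,\epsilon)-\frac{NC}{1-\epsilon}$ at fixed $\epsilon$, with $O(1)$ terms omitted. The function $\nu$ is given in Definition~\ref{def:nu}.}
\label{tab:comp}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\hline\hline
Reference & Channel class & Achievability & Converse\\ \hline
Polyanskiy \emph{et al.} \cite{ppv} & DMC & $-\log N$ & $0$\\
Yavas--Tan \cite{yavastan} & DMC, $C_1<\infty$ & $-\frac{C}{C_1}\log N-\log\log N$ & none\\
Yavas \cite{yavasPM} & BMS, moment condition & $-\frac{C}{C_1}\log N$ & none\\
Yavas \cite{yavasConv} & DMC, $C_1<\infty$ & $-\frac{C}{C_1}\log N-(1-\frac{C}{C_1})\log\log N$ & $-\frac{C}{C_1}\log N+o(\log N)$\\ \hline
This paper & DMC, BI-AWGN & $-\frac{C}{C_1}\log N$ & $-\frac{C}{C_1}\log N$\\
This paper & any finite-input channel & $-C\nu(\log N)$ & $-C\nu(\log N)$\\
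\hline\hline
\end{tabular}
\end{table}

\subsection{Paper Organization}
Sections~\ref{sec:notation} and~\ref{sec:problem} set up the channel, the codes, and the two coding schemes. The results are in Section~\ref{sec:main}. Section~\ref{sec:ach} analyzes the schemes, Section~\ref{sec:conv} proves the converse, and Section~\ref{sec:disc} lists what remains open. The appendices prove the corollary and three supporting lemmas.

\section{Notation and Definitions}\label{sec:notation}
Logarithms are natural. We write $[M]=\{1,\dots,M\}$, $a\wedge b=\min\{a,b\}$, $a^+=\max\{a,0\}$, and $\log^+a=(\log a)^+$. Total variation distance is $\|P-Q\|=\sup_{\mc A}|P(\mc A)-Q(\mc A)|$. Unless stated otherwise, $O(1)$ denotes a quantity whose absolute value is bounded by a constant that depends only on the channel.

A \emph{finite-input channel} consists of a finite set $\mc X$ and probability distributions $P_x=P_{Y|X=x}$, $x\in\mc X$, on a measurable space $\mc Y$. It is used without memory. We discard duplicate inputs, so the $P_x$ are distinct, and we assume $C>0$ throughout. Fix a capacity-achieving input distribution $P^*$ with output distribution $Q^*$. The optimality condition for capacity \cite{kemperman} gives
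\begin{align}
D_x\triangleq D(P_x\|Q^*)\le C\quad\text{for all }x\in\mc X,\qquad \sum_xP^*(x)D_x=C. \label{eq:kkt}
\end{align}
In particular, $P_x\ll Q^*$. \emph{All densities are taken with respect to $Q^*$.} Thus $p_x\triangleq dP_x/dQ^*$, and $Q^*$ has density $1$. A \emph{mixture} is a convex combination of the $P_x$. We write $\mathbb E_x$ for expectation over $Y\sim P_x$.

Let $p_{\min}\le\frac12$ be the smallest positive value of $P^*$, and define
\begin{align}
\beta\triangleq\frac{\log(1/p_{\min})}{1-p_{\min}}\ge1,\qquad
C_0\triangleq\min_{a\ne b}D\Big(P_b\,\Big\|\,\frac{P_a+P_b}{2}\Big)>0. \label{eq:beta}
\end{align}
The LLR of a pair $a\ne b$ is $\Lambda_{ab}\triangleq\log\frac{p_a(Y)}{p_b(Y)}\in(-\infty,\infty]$, where $Y\sim P_a$. Since $\E{e^{-\Lambda_{ab}}}\le1$, its negative part has all moments.

\begin{definition}[Confirmation time]\label{def:nu}
A \emph{policy} chooses, for each $n\ge1$, a pair of distinct inputs $(a_n,b_n)$ as a measurable function of $Y^{n-1}$. Let $Y_n\sim P_{a_n}$ given the past, and let $L_n\triangleq\sum_{i=1}^n\log\frac{p_{a_i}(Y_i)}{p_{b_i}(Y_i)}$. For $A\in(-\infty,\infty]$, the \emph{confirmation time} is
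\begin{align}
\nu(A)\triangleq\inf_{\text{policies}}\E{\inf\{n\ge0\colon L_n\ge A\}}.
\end{align}
\end{definition}
The function $\nu$ is non-decreasing and vanishes on $(-\infty,0]$. It is the value of a one-sided sequential test with a choice of experiments, in the spirit of Chernoff \cite{chernoff}.

A channel is \emph{BMS} if $\mc X=\{-,+\}$ and some measurable involution of $\mc Y$ carries $P_+$ to $P_-$. In that case, $P^*$ is uniform, and both LLRs have the law of one random variable $\Lambda$. The policy is then irrelevant, and $\nu(A)$ is the mean first-passage time of a random walk with increments distributed as $\Lambda$.

\section{Problem Formulation and Preliminaries}\label{sec:problem}
\begin{definition}[VLF code \cite{ppv}]
Let $W$ be uniform on $[M]$, and let $V$ be common randomness independent of $W$. An $(N,M,\epsilon)$-VLF code has encoders $X_t=\mathsf f_t(V,W,Y^{t-1})$ for $t\ge1$, a stopping time $\tau\ge0$ of the filtration $\mc F_t=\sigma(V,Y^t)$, and an $\mc F_\tau$-measurable estimate $\hat W\in[M]$, such that $\E\tau\le N$ and $\mathbb P[\hat W\ne W]\le\epsilon$.
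\end{definition}
We let $N^*(M,\epsilon)$ be the infimum of the feasible $N$ and $M^*(N,\epsilon)$ the largest feasible $M$. Our codes use a binary $V$, and our converse allows any $V$, so the cardinality conventions in \cite{ppv,yavasPM} make no difference.

Let $\rho_m(t)\triangleq\Prob{W=m\mid\mc F_t}$, and let $x_m=\mathsf f_{t+1}(V,m,Y^t)$ be the next input of message $m$. The next output has law $Q_t$ given $\mc F_t$, and law $\tilde Q_{m,t}$ given $\mc F_t$ and $W\ne m$. These are mixtures with densities
\begin{align}
q_t\triangleq\sum_j\rho_j(t)p_{x_j},\qquad \tilde q_{m,t}\triangleq\sum_{j\ne m}\frac{\rho_j(t)}{1-\rho_m(t)}\,p_{x_j},
\end{align}
where we set $\tilde q_{m,t}=1$ if $\rho_m(t)=1$. Let $z_m(t)\triangleq\frac{1-\rho_m(t)}{\rho_m(t)}$ denote the odds against $m$. Bayes' rule gives
\begin{align}
\rho_m(t+1)=\rho_m(t)\frac{p_{x_m}(Y_{t+1})}{q_t(Y_{t+1})},\qquad
z_m(t+1)=z_m(t)\frac{\tilde q_{m,t}(Y_{t+1})}{p_{x_m}(Y_{t+1})}. \label{eq:bayes}
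\end{align}
Messages with zero posterior are ignored throughout.

\subsection{Two Coding Schemes}\label{sec:schemes}
Fix $\epsilon'\in[0,\frac12)$. Both schemes stop as soon as some posterior is at least $1-\epsilon'$, and they output that message. If some posterior is at least $\frac12$, the smallest such index is called the \emph{leader} and is denoted by $\ell$.

\paragraph{The potential scheme for general channels}
Define
\begin{align}
f(z)\triangleq\begin{cases}\beta z,&0\le z\le1,\\ \beta+\log z,&z\ge1,\end{cases}
\qquad \Phi_t\triangleq\sum_m\rho_m(t)f(z_m(t)). \label{eq:Phi}
\end{align}
Fix a policy, and give each message its own copy of it.
\begin{enumerate}
\item If there is no leader at time $t$, use the assignment $(x_1,\dots,x_M)\in\mc X^M$ that minimizes $\E{\Phi_{t+1}\mid\mc F_t}$, with a fixed rule for ties.
\item If there is a leader, its copy of the policy supplies a pair $(a,b)$. The leader is assigned $a$, and all other messages are assigned $b$. The resulting output is appended to the history of that copy only.
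\end{enumerate}
The alternation between these two kinds of steps goes back to Burnashev \cite{burnashev}. Greedy optimization of a posterior functional, namely the average log-odds, is used in \cite{naghshvar}. What matters here is that $f$ is both concave and non-negative.

\paragraph{The SED scheme for BMS channels \cite{naghshvar,yang}}
Split the messages into two bins with total posteriors $\frac{1\pm\Delta}{2}$, $\Delta\ge0$, in such a way that
\begin{align}
\rho_m(t)\ge\Delta\quad\text{for every message $m$ in the heavier bin}, \label{eq:sed}
\end{align}
and assign opposite inputs to the bins. A split that minimizes $\Delta$ satisfies \eqref{eq:sed}. A leader is alone in its bin, because a companion $j$ would give $\Delta\ge2\rho_j(t)$.

\section{Main Results}\label{sec:main}
\begin{theorem}[Minimum expected decoding time]\label{thm:main}
For every finite-input channel with $C>0$, there is a constant $K<\infty$ such that, for all $M\ge2$ and all $\epsilon\in(0,1)$,
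\begin{align}
\left|N^*(M,\epsilon)-(1-\epsilon)\left(\frac{\log M}{C}+\nu\Big(\log\max\Big\{\log M,\frac1\epsilon\Big\}\Big)\right)\right|\le K. \label{eq:main}
\end{align}
\end{theorem}
The upper bound on $N^*(M,\epsilon)$ follows from the next result, whose constants are explicit.

\begin{theorem}[Non-asymptotic achievability]\label{thm:ach}
Let $M\ge2$, $\epsilon'\in[0,\frac12)$, and $\epsilon\in[\epsilon',1)$.
\begin{enumerate}
\item[(i)] For every finite-input channel with $C>0$,
\begin{align}
N^*(M,\epsilon)\le\frac{1-\epsilon}{1-\epsilon'}\left(\frac{\log(M-1)+\beta}{C}+\nu\Big(\log\frac{1-\epsilon'}{\epsilon'}\Big)+\Big(\frac1{C_0}-\frac1C\Big)^+\right). \label{eq:ach}
\end{align}
\item[(ii)] For every BMS channel with $C>0$,
\begin{align}
N^*(M,\epsilon)\le\frac{1-\epsilon}{1-\epsilon'}\left(\frac{\log M+\frac9{16}\big(1-\frac1M\big)}{C}+\nu\Big(\log\frac{1-\epsilon'}{\epsilon'}\Big)\right). \label{eq:achBMS}
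\end{align}
Any encoder that satisfies \eqref{eq:sed}, time-shared with stopping at time zero, achieves \eqref{eq:achBMS}.
\end{enumerate}
\end{theorem}

\begin{corollary}[Asymptotic expansion]\label{cor:asym}
Fix a finite-input channel with $C>0$ and constants $\bar\epsilon,\gamma\in(0,1)$. As $N\to\infty$, uniformly over $\epsilon\in(0,\bar\epsilon]$ with $\nu(\log\frac1\epsilon)\le(1-\gamma)N$,
\begin{align}
\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-C\,\nu(A_N)+O(1), \label{eq:asym}
\end{align}
where $A_N=\max\{\log N,\log\frac1\epsilon\}$ and the $O(1)$ term may also depend on $\bar\epsilon$ and $\gamma$. The function $\nu$ behaves as follows.
\begin{enumerate}
\item[(i)] If $C_1<\infty$ and some pair attaining \eqref{eq:C1} has $\E{\Lambda_{ab}^2}<\infty$, then $\nu(A)=A/C_1+O(1)$ for $A\ge0$. Hence
\begin{align}
\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac{C}{C_1}\max\Big\{\log N,\log\frac1\epsilon\Big\}+O(1). \label{eq:asymC1}
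\end{align}
This case includes every DMC with $C_1<\infty$ and every finite constellation in Gaussian noise.
\item[(ii)] If $P_a\not\ll P_b$ for some pair, as for every DMC with $C_1=\infty$, then $\nu$ is bounded. Moreover, $N^*(M,\epsilon)=(1-\epsilon)\frac{\log M}{C}+O(1)$ for all $\epsilon\in[0,1)$, including $\epsilon=0$.
\item[(iii)] For a BMS channel with $C_1<\infty$ and $\E{\Lambda^2}=\infty$, we have $\nu(A)-A/C_1\to\infty$ as $A\to\infty$, so \eqref{eq:yavasPM} fails.
\item[(iv)] For a BMS channel with $\Prob{\Lambda>s}=\Theta(s^{-\alpha})$ as $s\to\infty$, where $\alpha\in(0,1)$, we have $\nu(A)=\Theta(A^\alpha)$ as $A\to\infty$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}
The channels in (iii) and (iv) exist. Indeed, a binary symmetric channel (BSC) whose random crossover probability is revealed at the output can realize any law of $|\Lambda|$.

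\begin{remark}[Reduction to one bit]
Since $\nu$ grows at most linearly (Lemma~\ref{lem:nu}), the case $M=2$ of \eqref{eq:main} gives $N^*(2,\epsilon)=\nu(\log\frac1\epsilon)+O(1)$. Therefore,
\begin{align}
N^*(M,\epsilon)=(1-\epsilon)\left(\frac{\log M}{C}+N^*\Big(2,\,\epsilon\wedge\frac1{\log M}\Big)\right)+O(1).
\end{align}
Up to a constant, the optimal cost is that of giving up with probability $\epsilon$, and otherwise sending the message at capacity followed by one bit with error probability $\epsilon\wedge\frac1{\log M}$.
\end{remark}

\subsection{Comparison with the Literature}
For BMS channels, \cite[Th.~1]{yavasPM} has the form of \eqref{eq:achBMS} with the expression in parentheses replaced by
\begin{align}
\frac{\log(2(M-1))}{C}+\frac{\log\frac{1-\epsilon'}{\epsilon'}+\eta(P_\Lambda)}{C_1}+\text{(a positive recovery term)}. \label{eq:old}
\end{align}
Here $\eta(P_\Lambda)$ is an overshoot constant for which $\nu(A)\le(A+\eta(P_\Lambda))/C_1$ \cite[Th.~3]{yavasPM}. Since $\frac9{16}u<\log(2u)$ for $u=1-\frac1M\in[\frac45,1)$, the bound \eqref{eq:achBMS} is smaller for all $M\ge5$, even after the recovery term is deleted from \eqref{eq:old}. For the BI-AWGN channel with unit noise variance and large $M$, the first and third terms of \eqref{eq:old} sum to about $(\log M+1.73)/C$. The channel-specific refinements in \cite[Rem.~2]{yavasPM} lower $1.73$ to about $1.03$, whereas our constant is $0.5625$. We do not claim to improve such refinements for every channel, or the BSC bound in \cite{antonini}. Also, our analysis bounds the decoding time on average over the messages, while that in \cite{yavasPM} bounds it for each message.

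For DMCs, \eqref{eq:asymC1} replaces both remainders in \eqref{eq:yavasConv} by $O(1)$ over the same range of $\epsilon$. This range includes the error-exponent regime of \cite{burnashev} and the moderate-deviations regime of \cite{truong}. Bounded remainders on the achievability side are known for the channels in \cite{yang,antonini,yavasPM}. As we understand it, Burnashev's analysis also gives one for DMCs in which a pair attaining a finite $C_1$ has $D(P_b\|P_a)>C$. For the binary erasure channel, Corollary~\ref{cor:asym}(ii) is consistent with the exact formula in \cite[Th.~3]{yavasConv}.

\section{Analysis of the Coding Schemes}\label{sec:ach}
Let $A=\log\frac{1-\epsilon'}{\epsilon'}$. We sort the times $0\le t<\tau$ into three phases. There is no leader in the \emph{communication} phase, the leader differs from $W$ in the \emph{rejection} phase, and the leader is $W$ in the \emph{confirmation} phase. Writing $N_{\mr{comm}}$, $N_{\mr{rej}}$, and $N_{\mr{conf}}$ for the expected numbers of such times, we have
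\begin{align}
\E\tau=N_{\mr{comm}}+N_{\mr{rej}}+N_{\mr{conf}},\qquad
N_{\mr{rej}}=\mathbb E\Bigg[\sum_{t<\tau\colon\text{a leader exists}}(1-\rho_\ell(t))\Bigg]. \label{eq:decomp}
\end{align}
The term $N_{\mr{comm}}$ includes all returns to communication, so no separate recovery analysis is needed.

\subsection{Bound on the Communication and Rejection Phases}
\begin{lemma}[General channels]\label{lem:comm}
The potential scheme satisfies
\begin{align}
N_{\mr{comm}}+N_{\mr{rej}}\le\frac{\log(M-1)+\beta}{C}+\Big(\frac1{C_0}-\frac1C\Big)^+.
\end{align}
\end{lemma}
\begin{IEEEproof}
The function $f$ is non-negative and increasing, and it is concave because $\beta\ge1$. The line $\beta z$ meets the concave curve $\beta+\log z$ at $z=p_{\min}$ and at $z=1$. Hence
\begin{align}
f(z)\le\beta+\log z\quad\text{for all }z\ge p_{\min}. \label{eq:flog}
\end{align}
Fix $t<\tau$ and drop it from the notation. By \eqref{eq:bayes},
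\begin{align}
\E{\Phi_{t+1}\mid\mc F_t}=\sum_m\rho_m\,e_m,\qquad e_m\triangleq\Ex{x_m}{f\Big(z_m\frac{\tilde q_m(Y)}{p_{x_m}(Y)}\Big)}.
\end{align}

\emph{No leader.} Here $z_m>1$ for all $m$. Draw $x_1,\dots,x_M$ independently from $P^*$. Given $x_m$, the mean of $\tilde q_m(y)$ is $1$. Also, $p_x\le1/p_{\min}$ whenever $P^*(x)>0$. By Jensen's inequality, \eqref{eq:flog}, and \eqref{eq:kkt}, the mean of $e_m$ is at most
\begin{align}
\sum_xP^*(x)\,\Ex{x}{f\Big(\frac{z_m}{p_x(Y)}\Big)}\le\beta+\log z_m-\sum_xP^*(x)D_x=f(z_m)-C.
\end{align}
The minimizing assignment therefore gives $\E{\Phi_{t+1}\mid\mc F_t}\le\Phi_t-C$.

\emph{A leader exists.} Jensen's inequality gives $e_\ell\le f(z_\ell)$. For $m\ne\ell$, we have $z_m\ge1$ and $e_m=\varphi\big(\frac{\rho_\ell}{1-\rho_m}\big)$, where
\begin{align}
\varphi(w)\triangleq\Ex{b}{f\Big(z_m\frac{wp_a(Y)+(1-w)p_b(Y)}{p_b(Y)}\Big)},\qquad w\in[0,1].
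\end{align}
The function $\varphi$ is concave, and $\varphi(w)\le\varphi(0)$ by Jensen's inequality, so $\varphi$ is non-increasing. At $w=\frac12$, the argument of $f$ is at least $\frac12\ge p_{\min}$. Thus \eqref{eq:flog} gives $e_m\le\varphi(\frac12)\le f(z_m)-C_0$, and so $\E{\Phi_{t+1}\mid\mc F_t}\le\Phi_t-C_0(1-\rho_\ell)$.

We sum these bounds over $t<\tau\wedge n$, use $\Phi_{\tau\wedge n}\ge0$, and let $n\to\infty$. This yields
\begin{align}
CN_{\mr{comm}}+C_0N_{\mr{rej}}\le\Phi_0=\log(M-1)+\beta. \label{eq:budget}
\end{align}

Next, let $\Psi_t\triangleq-\sum_m(1-\rho_m(t))\log(1-\rho_m(t))$. The $m$th summand lies in $[0,\rho_m(t)]$, so $0\le\Psi_t\le1$. Each summand is a concave function of a martingale and hence a supermartingale. When a leader exists, $1-\rho_\ell(t+1)=(1-\rho_\ell)p_b(Y_{t+1})/q_t(Y_{t+1})$, and the expected decrease of its summand is
\begin{align}
(1-\rho_\ell)\,D\big(P_b\,\|\,\rho_\ell P_a+(1-\rho_\ell)P_b\big)\ge(1-\rho_\ell)C_0.
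\end{align}
The inequality holds because the divergence is convex in $\rho_\ell$ and has its minimum at $\rho_\ell=0$. Summing as before gives $C_0N_{\mr{rej}}\le1$. Finally, \eqref{eq:budget} implies $N_{\mr{comm}}+N_{\mr{rej}}\le\Phi_0/C+(1-C_0/C)N_{\mr{rej}}$, which proves the lemma.
\end{IEEEproof}

\begin{lemma}[BMS channels]\label{lem:sed}
The SED scheme satisfies $C(N_{\mr{comm}}+N_{\mr{rej}})\le\log M+\frac9{16}(1-\frac1M)$.
\end{lemma}
\begin{IEEEproof}
Let $H_t$ be the entropy of the posterior, and consider the non-negative potential
\begin{align}
\Phi'_t\triangleq H_t+\frac9{16}\Big(1-\sum_m\rho_m(t)^2\Big).
\end{align}
Write $p_\pm=1\pm\xi$. Under $Q^*$, with expectation $\mathbb E_*$, the variable $\xi\in[-1,1]$ is symmetric about zero. Fix $t<\tau$. By symmetry, assume that the heavier bin is assigned $+$, so that $q_t=1+\Delta\xi$. The expected decrease of $H_t$ is the mutual information $C-d(\Delta)$, where
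\begin{align}
d(\Delta)\triangleq D(Q_t\|Q^*)=\sum_{k\ge1}\frac{\Delta^{2k}\,\mathbb E_*[\xi^{2k}]}{2k(2k-1)},\qquad d(1)=C. \label{eq:series}
\end{align}
The expected increase of $\sum_m\rho_m(t)^2$ is the sum of the conditional variances of the $\rho_m(t+1)$, which is non-negative.

If there is a leader, then $\rho_\ell=\frac{1+\Delta}2$. Since $d(\Delta)\le\Delta^2C$, the expected decrease of $\Phi'_t$ is at least $C(1-\Delta^2)=4C\rho_\ell(1-\rho_\ell)\ge C(1-\rho_\ell)$.

If there is no leader, the heavier bin has at least two messages. Then \eqref{eq:sed} gives $2\Delta\le\frac{1+\Delta}2$, that is, $\Delta\le\frac13$. Let
\begin{align}
J\triangleq\mathbb E_*\Big[\frac{\xi^2}{1+\Delta\xi}\Big]=\sum_{k\ge1}\Delta^{2k-2}\,\mathbb E_*[\xi^{2k}].
\end{align}
Comparison with \eqref{eq:series} shows that $d(\Delta)\le\Delta^2J/2$. The posterior of a message in the heavier bin changes by $\rho_m(1-\Delta)\xi/(1+\Delta\xi)$, which has variance $\rho_m^2(1-\Delta)^2J$ under $Q_t$. By \eqref{eq:sed}, these variances sum to at least
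\begin{align}
\Delta\,\frac{1+\Delta}2\,(1-\Delta)^2J\ge\frac{16}9\cdot\frac{\Delta^2J}2\ge\frac{16}9\,d(\Delta),
\end{align}
where we use $(1+\Delta)(1-\Delta)^2\ge\frac{16}{27}\ge\frac{16}9\Delta$. Hence the expected decrease of $\Phi'_t$ is at least $C$. Summing as in \eqref{eq:budget} completes the proof.
\end{IEEEproof}

\subsection{Bound on the Confirmation Phase}
The next argument joins the confirmation steps into one walk, as in \cite[Lem.~3]{yavasPM}.
\begin{lemma}[Confirmation phase]\label{lem:conf}
For the potential scheme, $N_{\mr{conf}}$ is at most the mean time that the chosen policy needs to reach $A$. For the SED scheme, $N_{\mr{conf}}\le\nu(A)$.
\end{lemma}
\begin{IEEEproof}
Let $t_1<t_2<\cdots$ be the times before $\tau$ at which $W$ is the leader, and let $U(t)=-\log z_W(t)$. Given $W$ and the past, $Y_{t_i+1}$ has law $P_{a_i}$, where $(a_i,b_i)$ is the $i$th pair supplied by the copy of the policy that belongs to $W$. By \eqref{eq:bayes}, $U(t_i+1)-U(t_i)$ is the corresponding LLR. If the sequence $(t_i)$ ends, we continue the policy with fresh auxiliary samples. The partial sums $L_i$ of the LLRs then have the law in Definition~\ref{def:nu}. For the SED scheme, the same is true because each increment has the conditional law of $\Lambda$.

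We have $U(t_1)\ge0$. If $t_{i+1}>t_i+1$, then $U(t_i+1)\le0\le U(t_{i+1})$. By induction, $U(t_i+1)\ge L_i$. Once $L_i\ge A$, the decoder stops, and $t_{i+1}$ does not exist.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:ach}}
We may assume $\nu(A)<\infty$ and use a policy whose mean passage time is arbitrarily close to $\nu(A)$. Lemmas~\ref{lem:comm}--\ref{lem:conf} and \eqref{eq:decomp} bound $\E\tau$. In particular, $\tau$ is finite almost surely, and the stopping rule ensures an error probability of at most $\epsilon'$. This proves both parts for $\epsilon=\epsilon'$. For $\epsilon>\epsilon'$, we follow \cite{ppv}: run the scheme with probability $\frac{1-\epsilon}{1-\epsilon'}$, and otherwise stop at time zero. The probability of correct decoding is then at least $1-\epsilon$.\hfill$\square$

\section{Analysis of Arbitrary VLF Codes}\label{sec:conv}
As in \cite{berlin}, we split the decoding time at an instant $T$ that marks the end of communication. In \cite{berlin}, this instant is observable by the decoder, and its mean is bounded by Fano's inequality. Our $T$ depends on the transmitted message, and a pathwise inequality takes the place of Fano's. With unbounded LLRs, the last communication step may also accomplish much of the confirmation. We show that any such gain is paid for by a longer communication phase.

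\subsection{Supporting Results}
We use Ville's inequality \cite{ville}: a non-negative supermartingale that starts at or below $1$ ever exceeds $e^u$ with probability at most $e^{-u}$. We also use three lemmas, which are proved in Appendix~\ref{app:support}. The constants $k_0,\dots,k_3$, $\theta$, $\kappa$, and $\delta$ below depend only on the channel.

\begin{lemma}[Growth of $\nu$]\label{lem:nu}
There are a constant $k_0$ and a pair of inputs whose repeated use reaches any level $s\ge0$ in mean time at most $s/C+k_0$. Consequently, $\nu(A+s)\le\nu(A)+s/C+k_0$ for all $A\in\mathbb R$ and $s\ge0$.
\end{lemma}

\begin{lemma}[A concave version of $\nu$]\label{lem:risk}
There is a non-decreasing concave function $r\colon[0,\infty)\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $r(z)\le z$.
\item[(b)] $r(z)\le1+\Ex{x}{r\big(z\,q(Y)/p_x(Y)\big)}$ for every input $x$ and every mixture density $q$.
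\item[(c)] $|r(z)-\nu(\log z)|\le k_1$ for $z>0$.
\item[(d)] $r(yz)\le r(z)+\frac1C\log y+k_2$ for $y\ge1$ and $z\ge0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Mixtures near $Q^*$]\label{lem:mix}
There is $\theta\in(0,\frac12)$ such that every mixture $Q$ with $\|Q-Q^*\|\le2\theta$ has density $q\ge\frac12$ almost everywhere.
\end{lemma}

\subsection{Decomposition of the Decoding Time}
Fix a code with $M\ge2$, $\E\tau<\infty$, and error probability at most $\epsilon$. The encoder keeps running after $\tau$. Let $\mc G_t=\sigma(W,V,Y^t)$ and $z_t\triangleq z_W(t)$. By \eqref{eq:bayes}, $z_t$ is a non-negative $\mc G_t$-supermartingale with $z_0=M-1\ge1$.

For a parameter $\lambda>0$, we measure the progress of confirmation by
\begin{align}
g(z)\triangleq r(\lambda)-r(\lambda(z\wedge1)).
\end{align}
No constant below depends on $\lambda$. The function $g$ is non-negative and vanishes on $[1,\infty)$. Lemma~\ref{lem:risk}(a) and (d) give
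\begin{align}
g(z)\ge r(\lambda)-\lambda z\quad(z\ge0),\qquad g(z)\le\frac1C\log\frac1z+k_2\quad(0<z\le1). \label{eq:g}
\end{align}

Call time $t$ \emph{biased} if $\|Q_t-Q^*\|>\theta$, and let $B_t$ count the biased times in $\{0,\dots,t-1\}$. Choose $\kappa\in(0,\theta^2]$ such that
\begin{align}
e^{\kappa-(C-D_x)/2}\int\sqrt{p_x}\,dQ^*\le1\quad\text{for all }x\in\mc X. \label{eq:kappa}
\end{align}
This is possible by \eqref{eq:kkt}, since either the integral is less than $1$, or $P_x=Q^*$ and $D_x=0<C$. Define
\begin{align}
S_t&\triangleq\sum_{s=1}^t\big(\log p_{X_s}(Y_s)+C-D_{X_s}\big)-\kappa B_t,&
R_t&\triangleq\sum_{s=1}^t\log q_{s-1}(Y_s)-\kappa B_t.
\end{align}
From \eqref{eq:kkt} and \eqref{eq:bayes}, we obtain the pathwise inequality
\begin{align}
S_t\ge\log M+\log\rho_W(t)+R_t. \label{eq:path}
\end{align}

The standard bound $\int\sqrt{q_t}\,dQ^*\le\sqrt{1-\|Q_t-Q^*\|^2}$ shows that this integral is at most $e^{-\kappa/2}$ at biased times and at most $1$ otherwise. Hence $e^{-R_t/2}$ is an $\mc F_t$-supermartingale. By \eqref{eq:kappa}, $e^{(\kappa t-S_t)/2}$ is a $\mc G_t$-supermartingale. Ville's inequality then shows that the non-negative variables
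\begin{align}
Z_1\triangleq\sup_{t\ge0}(-R_t),\qquad Z_2\triangleq\sup_{t\ge0}(\kappa t-S_t)\qquad\text{satisfy}\qquad\Prob{Z_i>u}\le e^{-u/2}. \label{eq:Z}
\end{align}
The bound $R_t\ge-Z_1$ holds at all times simultaneously, so it can be used at times that depend on $W$.

We end the communication phase at the $\mc G_t$-stopping time
\begin{align}
T\triangleq\tau\wedge\inf\{t\ge0\colon z_t<1\text{ or }S_t\ge\log M\}. \label{eq:T}
\end{align}
Given $\mc G_t$, the next increment of $S_t+\kappa B_t$ has mean $C$ and bounded absolute mean. Since $\E T<\infty$, optional stopping gives
\begin{align}
C\,\E T=\E{S_T}+\kappa\,\E{B_T}. \label{eq:wald}
\end{align}

\subsection{Bound on the Confirmation Phase}
\begin{lemma}[Confirmation phase]\label{lem:cconf}
For $\mc G_t$-stopping times $\sigma\le\sigma'$ with finite means,
\begin{align}
\E{g(z_{\sigma'})\mid\mc G_\sigma}\le g(z_\sigma)+\E{\sigma'-\sigma\mid\mc G_\sigma}+k_3,\qquad k_3\triangleq k_2+\frac1C.
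\end{align}
\end{lemma}
\begin{IEEEproof}
Condition on $\mc G_\sigma$, and let $y_t=z_t/\max\{1,z_\sigma\}$ for $t\ge\sigma$. This is a non-negative supermartingale with $y_\sigma=z_\sigma\wedge1$. By Ville's inequality, $Z_0=\sup_{t\ge\sigma}\log^+y_t$ has mean at most $1$. Lemma~\ref{lem:risk}(d) and $y_t\le z_t$ give
\begin{align}
0\le r(\lambda y_t)\le r(\lambda(y_t\wedge1))+\frac{Z_0}C+k_2\le r(\lambda)-g(z_t)+\frac{Z_0}C+k_2. \label{eq:dom}
\end{align}
By \eqref{eq:bayes} and Lemma~\ref{lem:risk}(b), $r(\lambda y_t)+t$ is a submartingale. We stop it at $\sigma'\wedge(\sigma+n)$ and let $n\to\infty$, with domination provided by \eqref{eq:dom}. This gives
\begin{align}
r(\lambda)-g(z_\sigma)=r(\lambda y_\sigma)\le\E{\sigma'-\sigma+r(\lambda y_{\sigma'})\mid\mc G_\sigma}.
\end{align}
Applying \eqref{eq:dom} at $t=\sigma'$ proves the lemma.
\end{IEEEproof}

\subsection{Bound on the Communication Phase}
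Let $n_0\triangleq\frac{\log M}{2\log|\mc X|}$. Define the error event $\mc E\triangleq\{\hat W\ne W\}$, the late-stopping event $\mc L\triangleq\{\tau>n_0\}$, and
\begin{align}
\Gamma\triangleq(\log M)\,1_{\mc E^{\mr c}}+\kappa n_0\,1_{\mc E\cap\mc L}.
\end{align}
Since $\kappa<\frac14$, we have $\Gamma\le\log M$. Call time $t$ \emph{regular} if $\|\tilde Q_{W,t}-Q^*\|\le2\theta$. Let $\mc R$ be the event that $z_T<1$ and time $T-1$ is regular. Note that $z_T<1$ implies $T\ge1$.

\begin{lemma}[Communication phase]\label{lem:ccomm}
$\E{S_T}\ge\E\Gamma+C\,\E{g(z_T)1_{\mc R}}-O(1)$.
\end{lemma}
\begin{IEEEproof}
We bound $S_T$ in three cases.

\emph{Case 1: $\mc R$ occurs.} We have $\rho_W(T-1)\le\frac12$. Bayes' rule and Lemma~\ref{lem:mix} give, almost surely,
\begin{align}
(1-\rho_W(T))\,q_{T-1}(Y_T)=(1-\rho_W(T-1))\,\tilde q_{W,T-1}(Y_T)\ge\tfrac14.
\end{align}
Thus $z_T>0$ and $\rho_W(T)\,q_{T-1}(Y_T)\ge\frac1{4z_T}$. Also, $R_T\ge-Z_1+\log q_{T-1}(Y_T)-\kappa$. By \eqref{eq:path} and \eqref{eq:g},
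\begin{align}
S_T\ge\log M+\log\frac1{4z_T}-Z_1-\kappa\ge\Gamma+Cg(z_T)-Z_1-O(1).
\end{align}

\emph{Case 2: $\mc R$ does not occur, but $z_T<1$ or $S_T\ge\log M$.} In either event, $S_T\ge\Gamma-\log2-Z_1$, where we use \eqref{eq:path} if $z_T<1$.

\emph{Case 3: $z_T\ge1$ and $S_T<\log M$.} Then $T=\tau$. On $\mc E^{\mr c}$, \eqref{eq:path} gives $S_T\ge\Gamma+\log\rho_{\hat W}(\tau)-Z_1$. On $\mc E$, we have $S_T\ge\kappa\tau-Z_2\ge\Gamma-Z_2$.

In every case, therefore,
\begin{align}
S_T\ge\Gamma+Cg(z_T)1_{\mc R}-Z_1-Z_2+1_{\mc E^{\mr c}}\log\rho_{\hat W}(\tau)-O(1).
\end{align}
We take expectations, using $\E{Z_i}\le2$ and $\E{1_{\mc E^{\mr c}}\log\rho_{\hat W}(\tau)}=\E{\rho_{\hat W}(\tau)\log\rho_{\hat W}(\tau)}\ge-1/e$.
\end{IEEEproof}

\subsection{Bound on the Overshoot}
It remains to control $g(z_T)$ when the last communication step is not regular.
\begin{lemma}[Irregular overshoot]\label{lem:over}
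$C\,\E{g(z_T)1_{\mc R^{\mr c}}}\le\kappa\,\E{B_T}+O(1)$.
\end{lemma}
\begin{IEEEproof}
Call a message \emph{dominant} at time $t$ if it holds more than half of the total posterior of the messages that share its next input. The set of dominant messages is $\mc F_t$-measurable and has at most $|\mc X|$ elements. Messages with the same input keep their posterior ratios, so only a dominant message can have posterior above $\frac12$ at time $t+1$. Define
\begin{align}
\mc D_t\triangleq\{t<T,\ t\text{ is not regular},\ W\text{ is dominant at time }t\}\in\mc G_t.
\end{align}
Then $g(z_T)1_{\mc R^{\mr c}}\le\sum_t1_{\mc D_t}g(z_{t+1})$. Since $g(z_t)=0$ on $\mc D_t$, Lemma~\ref{lem:cconf} with $\sigma=t$ and $\sigma'=t+1$ gives
\begin{align}
\E{g(z_T)1_{\mc R^{\mr c}}}\le(1+k_3)\sum_{t\ge0}\Prob{\mc D_t}. \label{eq:Dsum}
\end{align}
We split $\mc D_t$ according to whether $\rho_W(t)<\delta\mu_t$, where
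\begin{align}
\mu_t\triangleq\Prob{T>t\mid\mc F_t},\qquad\delta\triangleq\theta\wedge\frac{\kappa}{C(1+k_3)|\mc X|}.
\end{align}

\emph{Step 1 (small posterior).} On $\mc D_t\cap\{\rho_W(t)<\delta\mu_t\}$, we have $\|Q_t-\tilde Q_{W,t}\|\le\rho_W(t)\le\theta$. Since $t$ is not regular, it is biased. Given $\mc F_t$, the probability that $W$ is a dominant message with posterior below $\delta\mu_t$ is at most $|\mc X|\delta\mu_t$. Hence
\begin{align}
\sum_t\Prob{\mc D_t,\ \rho_W(t)<\delta\mu_t}\le|\mc X|\delta\sum_t\E{\mu_t1\{t\text{ is biased}\}}=|\mc X|\delta\,\E{B_T}. \label{eq:small}
\end{align}

\emph{Step 2 (large posterior).} Let $G$ count the times $t<T$ with $\rho_W(t)\ge\delta\mu_t$. We show that $\E G=O(1)$. Let $Z_3\triangleq\sup_{t<T}\log\frac1{\mu_t}$, with $Z_3=0$ if $T=0$. For $u\ge0$, let $\sigma$ be the first time at which $\mu_t<e^{-u}$. This is an $\mc F_t$-stopping time, so
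\begin{align}
\Prob{Z_3>u}=\Prob{\sigma<T}=\sum_t\E{1\{\sigma=t\}\mu_t}\le e^{-u}.
\end{align}
With \eqref{eq:Z} and a union bound, this shows that $Z\triangleq Z_1+Z_3+\log\frac1\delta$ satisfies $\Prob{Z>u}\le O(1)\,e^{-u/4}$. By \eqref{eq:path} and \eqref{eq:T}, every time counted by $G$ satisfies $0<\log M-S_t\le Z$. Therefore,
\begin{align}
G\le\sum_{j\ge0}G_j\,1\{Z>j\},\qquad G_j\triangleq\big|\{t\ge0\colon j<\log M-S_t\le j+1\}\big|.
\end{align}
Let $\sigma_j$ be the first time counted by $G_j$. If $G_j>n$, then $S_{\sigma_j+s}-S_{\sigma_j}<1$ for some $s\ge n$. Ville's inequality for $e^{(\kappa t-S_t)/2}$, restarted at $\sigma_j$, gives $\Prob{G_j>n}\le e^{(1-\kappa n)/2}$. Hence $\mathbb E[G_j^2]=O(1)$ uniformly in $j$. By the Cauchy--Schwarz inequality,
\begin{align}
\E G\le\sum_{j\ge0}\sqrt{\mathbb E[G_j^2]\,\Prob{Z>j}}=O(1). \label{eq:large}
\end{align}
Substituting \eqref{eq:small} and \eqref{eq:large} into \eqref{eq:Dsum} and using the definition of $\delta$ proves the lemma.
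\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
\paragraph{Lower bound}
By \eqref{eq:wald} and Lemmas~\ref{lem:ccomm} and~\ref{lem:over},
\begin{align}
\E T\ge\frac{\E\Gamma}C+\E{g(z_T)}-O(1).
\end{align}
Lemma~\ref{lem:cconf} gives $\E{\tau-T}\ge\E{g(z_\tau)}-\E{g(z_T)}-k_3$. The overshoot cancels in the sum, and we obtain
\begin{align}
\E\tau\ge(1-\epsilon)\frac{\log M}C+\frac{\kappa n_0}C\,\Prob{\mc E\cap\mc L}+\E{g(z_\tau)}-O(1). \label{eq:master}
\end{align}
Since $\E{z_\tau1_{\mc E^{\mr c}}\mid\mc F_\tau}\le1-\rho_{\hat W}(\tau)=\Prob{\mc E\mid\mc F_\tau}$, the first inequality in \eqref{eq:g} and $g\ge0$ imply
\begin{align}
\E{g(z_\tau)}\ge r(\lambda)\,\Prob{\mc E^{\mr c}\cap\mc A}-\lambda\,\Prob{\mc E\cap\mc A}\quad\text{for every }\mc A\in\mc F_\tau. \label{eq:terminal}
\end{align}

First, let $\mc A$ be the whole sample space and let $\lambda=1/\epsilon$. Then \eqref{eq:master}, \eqref{eq:terminal}, and Lemma~\ref{lem:risk}(c) give
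\begin{align}
\E\tau\ge(1-\epsilon)\Big(\frac{\log M}C+\nu\Big(\log\frac1\epsilon\Big)\Big)-O(1). \label{eq:first}
\end{align}

Second, let $\mc A=\mc L$ and $\lambda=\kappa n_0/C$. The multiples of $\Prob{\mc E\cap\mc L}$ in \eqref{eq:master} and \eqref{eq:terminal} now cancel. To bound $\Prob{\mc E^{\mr c}\cap\mc L}$, note that \eqref{eq:bayes} gives
\begin{align}
\mathbb E\Big[\max_m\rho_m(t+1)\,\Big|\,\mc F_t\Big]\le\max_m\rho_m(t)\int\max_xp_x\,dQ^*\le|\mc X|\max_m\rho_m(t).
\end{align}
Any decision made by time $\lfloor n_0\rfloor$ is thus correct with probability at most $|\mc X|^{n_0}/M=M^{-1/2}$, so $\Prob{\mc E^{\mr c}\cap\mc L}\ge1-\epsilon-M^{-1/2}$. Because $\lambda$ is a constant multiple of $\log M$, Lemmas~\ref{lem:nu} and~\ref{lem:risk} give $r(\lambda)M^{-1/2}=O(1)$ and $r(\lambda)\ge\nu(\log\log M)-O(1)$. Hence
\begin{align}
\E\tau\ge(1-\epsilon)\Big(\frac{\log M}C+\nu(\log\log M)\Big)-O(1). \label{eq:second}
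\end{align}
Since $\nu$ is non-decreasing, the larger of \eqref{eq:first} and \eqref{eq:second} is the lower bound in \eqref{eq:main}.

\paragraph{Upper bound}
Let $A=\log\max\{\log M,\frac1\epsilon\}>0$, and apply \eqref{eq:ach} with $\epsilon'=e^{-A}/3$. Then $\log\frac{1-\epsilon'}{\epsilon'}\le A+\log3$ and $\frac1{1-\epsilon'}\le1+e^{-A}$. By Lemma~\ref{lem:nu},
\begin{align}
N^*(M,\epsilon)\le(1-\epsilon)(1+e^{-A})\Big(\frac{\log M}C+\nu(A)+O(1)\Big).
\end{align}
Finally, $e^{-A}\log M\le1$ and $e^{-A}\nu(A)\le e^{-A}(A/C+k_0)=O(1)$.\hfill$\square$

\section{Extensions and Discussion}\label{sec:disc}
\paragraph{Optimality and complexity of the encoders}
For BMS channels, the last step of the proof applies equally to \eqref{eq:achBMS}. The SED rule with stopping at time zero is therefore optimal to within a constant number of channel uses over every BMS channel with $C>0$. When the LLR lies on a finite lattice, this includes the polynomial-time encoder of \cite[Sec.~VI]{yavasPM}. The potential scheme, by contrast, searches over all input assignments, and we make no efficiency claim for it.

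\paragraph{What remains open}
We have not optimized the constant in the converse, and we do not know whether the $O(1)$ term in \eqref{eq:asymC1} converges at fixed $\epsilon$. Finiteness of $\mc X$ is used in both directions of the proof, so infinite input alphabets are not covered. Cost constraints are also outside our scope. For stop-feedback codes, our converse applies, but the gap between the coefficients $-1$ and $-C/C_1$ of $\log N$ noted in \cite{yavasConv} remains.

\paragraph{Summary}
Over any finite-input memoryless channel, the capacity $C$ and the confirmation time $\nu$ determine the minimum expected decoding time up to an additive constant, uniformly in $M$ and $\epsilon$. For DMCs, the third-order term of $\log M^*(N,\epsilon)$ is bounded.

\appendices
\section{Proof of Corollary~\ref{cor:asym}}\label{app:cor}
Let $h(x)=x/C+\nu(\log\max\{x,\frac1\epsilon\})$ and $x_0=\frac{NC}{1-\epsilon}-C\nu(A_N)$. Since $\nu(\log N)=O(\log N)$, we have $\gamma CN\le x_0\le CN/(1-\bar\epsilon)$ for large $N$. Thus $\log x_0=\log N+O(1)$, and Lemma~\ref{lem:nu} gives $h(x_0)=\frac N{1-\epsilon}+O(1)$. The function $h(x)-x/C$ is non-decreasing. By Theorem~\ref{thm:main}, there is a constant $K'$ such that $N^*(M,\epsilon)>N$ if $\log M\ge x_0+K'$, and $N^*(M,\epsilon)<N$ if $\log M\le x_0-K'$. This proves \eqref{eq:asym}.

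\emph{Part (i).} Under any policy, the increments of $L_n$ have conditional mean at most $C_1$ and bounded conditional absolute mean. Optional stopping gives $\nu(A)\ge A/C_1$. Lorden's inequality \cite[Th.~1]{lorden} states that a random walk with increments distributed as $X$, where $\E X>0$, overshoots any non-negative level by at most $\E{(X^+)^2}/\E X$ on average. We apply it to the given pair and use Wald's identity to get
\begin{align}
\frac A{C_1}\le\nu(A)\le\frac A{C_1}+\frac{\E{(\Lambda_{ab}^+)^2}}{C_1^2}.
\end{align}

\emph{Part (ii).} Here $s=\Prob{\Lambda_{ab}=\infty}$ is positive, so $\nu(A)\le1/s$ for all $A\le\infty$. The upper bound on $N^*(M,\epsilon)$ is \eqref{eq:ach} with $\epsilon'=0$. The lower bound follows from Theorem~\ref{thm:main}, and the case $\epsilon=0$ follows by letting $\epsilon\downarrow0$.

\emph{Part (iii).} Let $\sigma$ be the first time at which $L_n\ge A$, and let $\psi(s)=\E{(\Lambda-s)^+}$. By Wald's identity,
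\begin{align}
C_1\nu(A)-A=\E{L_\sigma-A}=\mathbb E\Big[\sum_{n<\sigma}\psi(A-L_n)\Big].
\end{align}
The sum includes every strict ascending ladder epoch $n$ with $L_n<A$. Since $0<\E\Lambda<\infty$, the ladder heights form a renewal process whose increments have finite mean \cite[Sec.~XII.2]{feller}. By Blackwell's renewal theorem \cite[Sec.~XI.1]{feller}, there are $c,w>0$ such that, for all large $x$, the interval $[x,x+w)$ contains at least $c$ ladder heights on average. The limit inferior of $C_1\nu(A)-A$ is therefore at least $c\sum_{j\ge1}\psi(jw)$. This series diverges, because $\psi$ is non-increasing and $\int_0^\infty\psi(s)\,ds=\frac12\E{(\Lambda^+)^2}=\infty$.

\emph{Part (iv).} The walk with increments $\Lambda^+\wedge A$ reaches $A$ no later than $L_n$ does. The walk with increments $\Lambda\wedge A$ reaches $A$ no earlier, and it overshoots by at most $A$. For large $A$, Wald's identity gives
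\begin{align}
\frac A{\E{\Lambda^+\wedge A}}\le\nu(A)\le\frac{2A}{\E{\Lambda\wedge A}}.
\end{align}
Both denominators are $\Theta(A^{1-\alpha})$.

\section{Proofs of the Supporting Results}\label{app:support}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:nu}]
We have $C<C_1$. This is clear if $C_1=\infty$, and otherwise convexity of the divergence gives $C\le C_1(1-\sum_xP^*(x)^2)$. By monotone convergence, there are a pair $(a,b)$ and a level $k\in(0,\infty)$ with $\E{\Lambda_{ab}\wedge k}\ge C$. The walk with increments $\Lambda_{ab}\wedge k$ lies below $L_n$ and overshoots $s$ by at most $k$. By Wald's identity, its mean passage time is at most $(s+k)/C$, so $k_0=k/C$ works. For the second claim, run any policy until it reaches $A$, and then switch to this pair.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:risk}]
We use the classical Bayes-risk formulation of sequential testing \cite{wald}. In the setting of Definition~\ref{def:nu}, let
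\begin{align}
r(z)\triangleq\inf\E{\sigma+ze^{-L_\sigma}},
\end{align}
where the infimum is over \emph{strategies}, each consisting of a policy and a stopping time $\sigma\ge0$ with finite mean. As an infimum of non-negative, non-decreasing affine functions, $r$ is non-negative, non-decreasing, and concave. The choice $\sigma=0$ gives (a). Together with concavity, (a) shows that $r$ is $1$-Lipschitz.

For (b), concavity reduces the claim to $q=p_b$, and the case $b=x$ is trivial. Let $b\ne x$ and $\zeta>0$. For each integer $j\ge1$, fix a strategy that is within $\zeta$ of optimal at the point $j\zeta$. Use the pair $(x,b)$ once, and let $z'=zp_b(Y_1)/p_x(Y_1)$. If $z'\in[(j-1)\zeta,j\zeta)$, continue with the $j$th strategy. Its cost at $z'$ is at most $r(j\zeta)+\zeta\le r(z')+2\zeta$. Hence $r(z)\le1+\Ex x{r(z')}+2\zeta$, and we let $\zeta\downarrow0$.

For (c), stopping when $L_n\ge\log z$ gives $r(z)\le\nu(\log z)+1$. Conversely, after any strategy stops, we can continue with the pair from Lemma~\ref{lem:nu} until the level $\log z$ is reached. Thus
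\begin{align}
\nu(\log z)\le\E{\sigma+\frac1C\log^+\big(ze^{-L_\sigma}\big)}+k_0\le\E{\sigma+ze^{-L_\sigma}}+k_0+\sup_{y\ge0}\Big(\frac{\log^+y}C-y\Big).
\end{align}
The supremum is finite, which proves (c). Part (d) is trivial for $z=0$. For $z>0$, it follows from (c) and Lemma~\ref{lem:nu} with $k_2=k_0+2k_1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:mix}]
The mixtures form a finite-dimensional polytope that contains $Q^*$. Within its affine hull, this polytope is defined by finitely many affine inequalities $\phi_i\ge0$. Let $Q$ be a mixture. If $\phi_i(Q^*)=0$, then $\phi_i(2Q-Q^*)=2\phi_i(Q)\ge0$. If $\phi_i(Q^*)>0$, then $\phi_i(2Q-Q^*)>0$ whenever $\|Q-Q^*\|$ is small enough. For all such $Q$, the signed measure $2Q-Q^*$ is thus a mixture, and its density $2q-1$ is non-negative almost everywhere.
\end{IEEEproof}

\end{document}
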